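# Framed lifts: short proofs of the obstruction theorems for central extensions of gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli's *Central extensions of gerbes* has three main results: an obstruction to lifting isomorphisms, an obstruction to lifting objects, and a vanishing theorem for pronilpotent gerbes. We give short proofs of all three. The main device is to trivialize a lift separately at every point, with no continuity requirement. This kills its automorphisms and turns the lifting problem into a torsor, on any topological space. We also strengthen the pronilpotent theorem. Its connectedness half needs no acyclic coverings, and its existence half needs only one covering on whose members $H^1$ vanishes. An example shows that this last hypothesis cannot be dropped.

## 1. Statements

Let $X$ be any topological space. A *gerbe* on $X$ is a stack of groupoids that is locally nonempty and in which any two objects are locally isomorphic. We write $\operatorname{Isom}(i,i')$ and $\operatorname{Aut}(i)$ for the sheaves of arrows. Restrictions to smaller open sets are omitted from the notation. Abelian sheaves are written multiplicatively, except in §6.

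### Central extensions

Let $F:\mathcal G\to\mathcal H$ be a morphism of gerbes that is locally essentially surjective and surjective on Isom sheaves. It is a *central extension* if each kernel
$$N(i)=\ker\bigl(\operatorname{Aut}(i)\to\operatorname{Aut}(Fi)\bigr)$$
is central in $\operatorname{Aut}(i)$. Conjugation by a local arrow $i\to i'$ then gives an isomorphism $N(i)\cong N(i')$ independent of the arrow. So the $N(i)$ glue to one abelian sheaf $N$ on $X$, and $gn=ng$ for all local arrows $g$ and local sections $n$ of $N$.

Let $i,i'\in\mathcal G(X)$ and $h:Fi\to Fi'$. Choose lifts $g_k:i\to i'$ of $h$ on the members of an open covering $(U_k)$. Yekutieli's class $\operatorname{cl}^1(h)\in\check H^1(X,N)$ is the class of $(g_l^{-1}g_k)$.

**Theorem 1.** *The class $\operatorname{cl}^1(h)$ is well defined. It is trivial if and only if $h=F(g)$ for some $g:i\to i'$ in $\mathcal G(X)$.*

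Now let $j\in\mathcal H(X)$. A *lift* of $j$ over an open set $V$ is a pair $(i,h)$ with $i\in\mathcal G(V)$ and $h:Fi\to j$. An *arrow of lifts* $(i,h)\to(i',h')$ is an arrow $g:i\to i'$ with $h'F(g)=h$.

A *Čech datum* for $j$ consists of an open covering $(U_k)$ of $X$, lifts $u_k$ over $U_k$, and arrows of lifts $g_{kl}:u_k\to u_l$ over $U_{kl}=U_k\cap U_l$. It determines the cochain
$$c_{klm}=g_{km}^{-1}\,g_{lm}\,g_{kl}\in N(U_{klm}).$$
When a Čech datum exists, Yekutieli defines $\operatorname{cl}^2(j)=[c]\in\check H^2(X,N)$.

**Theorem 2.**

(a) *Every $j\in\mathcal H(X)$ has a canonical class $\operatorname{ob}(j)\in H^2(X,N)$, which is trivial if and only if $j$ has a lift over $X$.*

(b) *For any Čech datum, $c$ is a cocycle. Its class $\operatorname{cl}^2(j)\in\check H^2(X,N)$ is independent of the datum, and is trivial if and only if $j$ has a lift over $X$.*

### Pronilpotent gerbes

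A *central filtration* of a gerbe $\mathcal G$ gives, for every local object $i$, subsheaves of groups
$$\operatorname{Aut}(i)=N_0(i)\supset N_1(i)\supset\cdots .$$
They are compatible with restriction and with conjugation by local arrows, and $N_p(i)/N_{p+1}(i)$ is central in $\operatorname{Aut}(i)/N_{p+1}(i)$. As above, the quotients $N_p(i)/N_{p+1}(i)$ glue to an abelian sheaf $A_p$ on $X$. The gerbe is *complete* if
$$\operatorname{Aut}(i)\longrightarrow\varprojlim_p \operatorname{Aut}(i)/N_p(i)$$
is an isomorphism of sheaves for every local object $i$.

**Theorem 3.** *Let $\mathcal G$ be complete with respect to a central filtration, and let $U\subset X$ be open.*

(a) *If $H^1(U,A_p)=1$ for all $p$, then any two objects of $\mathcal G(U)$ are isomorphic.*

*For the remaining parts, assume:*

$(*)$ *$U$ is covered by open sets $V$ such that $\mathcal G(V)\neq\emptyset$ and $H^1(V,A_p)=1$ for all $p$.*

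(b) *If $H^2(U,A_p)=1$ for all $p$, then $\mathcal G(U)\ne\emptyset$.*

(c) *The groupoid $\mathcal G(U)$ is equivalent to the groupoid of compatible systems of objects of the quotient gerbes $\mathcal G/N_p$ over $U$ (defined in §5).*

## 2. Previous work and what is new

**Yekutieli's proofs.** Theorems 1 and 2(b) are [Y, Theorems 4.6 and 4.17], together with the lemmas that make the classes well defined. The proof of 2(b) there consists of a computation of the cocycle identity, a four-stage proof of independence of choices, and a gluing argument. Remark 4.18 of [Y] suggests obtaining 2(a) with hypercoverings, but expects the technicalities to be enormous.

Theorem 6.10 of [Y] gives the conclusions of Theorem 3(a) and 3(b) under the hypothesis of *enough acyclic coverings*. This means that every covering of every open set has a refinement all of whose finite intersections $V$ satisfy three conditions:

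- $\mathcal G(V)\neq\emptyset$;
- $H^n(V,A_p)=1$ for all $n>0$ and all $p$;
- $\Gamma(V,N_p(i))\to\Gamma(V,N_p(i)/N_q(i))$ is onto for all $q\ge p$ and all $i\in\mathcal G(V)$.

Applied to the covering $\{U\}$, this implies $(*)$, so Theorem 3 contains that theorem. The proof in [Y] uses Leray's theorem, complete metrics on sets of arrows, and two successive-approximation arguments with Čech cochains.

**Giraud's theory.** The other established route to the degree-two obstruction combines the gerbe of lifts with Giraud's classification of gerbes with abelian band by $H^2$ [Gi, IV.2.5 and IV.3.4.2]. A related viewpoint is credited to Breen in [Y, Remark 4.19]. This route gives 2(a), on any site, so that statement is not new.

The work in that route lies in the classification theorem. Its usual proof embeds $N$ in an injective sheaf $I$, constructs the induced $I$-gerbe, proves that $I$-gerbes are trivial, and extracts an $I/N$-torsor; see also [O, §12.2]. Statement 2(b) then requires a comparison with Čech cohomology.

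For towers of gerbes with abelian bands, see Kresch and Mathur [KM, §2]. I know of no proof of the nonabelian pronilpotent theorem other than the one in [Y].

**What is new.** To my knowledge, the following are new.

1. *A direct proof of Theorem 2.* We write down the obstruction torsor as a sheaf of framed lifts. This needs no induced gerbe, no triviality theorem for injective bands, and no hypercoverings. One identity, equation (2) below, then yields the cocycle condition, the independence of choices and the Čech lifting criterion together.
2. *A proof of Theorem 3 with no 2-cochains, metrics or Leray theorem.* It removes the covering hypothesis from (a), weakens it to $(*)$ in (b), and gives (c).
3. *An example* showing that (b) is false without $(*)$.

Theorem 1 is the usual torsor argument, included for completeness. The ingredients of the other proofs are classical: Giraud's gerbe of lifts and dimension shifting, Godement's discontinuous sections, the use of level structures to kill automorphisms, and Grothendieck's formal objects. No result of [Y], and no classification theorem for gerbes, is used.

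## 3. Standard facts, and proof of Theorem 1

Besides long exact cohomology sequences, the proofs of Theorems 1–3 use three textbook facts.

**(T) Torsors.** For an abelian sheaf $A$, one has $\check H^1(X,A)=H^1(X,A)$. If an $A$-torsor $S$ has sections $s_k$ on a covering, the equations $s_k=a_{kl}s_l$ define a cocycle. Its class $[S]$ depends only on $S$, and is trivial exactly when $S(X)\ne\emptyset$. See [Go, II.5] and [Gi, III].

**(F) Flasque sheaves.** A flasque abelian sheaf has trivial sheaf cohomology and trivial Čech cohomology in positive degrees [Go, II.4–5].

**(S) Stackification.** A category fibered in groupoids maps to a stack of groupoids in such a way that Isom presheaves are replaced by their sheafifications, and every object of the stack is locally isomorphic to one in the image. Any morphism to a stack factors through this one, up to natural isomorphism [Gi, II.2]. This fact is used only in §5.

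*Proof of Theorem 1.* The local arrows $g:i\to i'$ with $F(g)=h$ form a sheaf. It is locally nonempty, and any two of its sections over the same open set differ by a unique section of $N$. So it is an $N$-torsor. Its cocycle for the sections $g_k$ is $(g_l^{-1}g_k)$. Apply (T). ∎

## 4. Proof of Theorem 2

The lifts of $j$ form a stack: to glue pairs $(i,h)$, glue the objects $i$ in $\mathcal G$ and then the arrows $h$ in $\mathcal H$. Lifts exist locally. Any two are locally isomorphic, because $h'^{-1}h$ lifts locally to $\mathcal G$. The automorphism sheaf of a lift is $N$.

Let $I$ be the sheaf of discontinuous sections of $N$, and let $Q$ be the quotient sheaf:
$$I(V)=\prod_{x\in V}N_x,\qquad Q=I/N .$$
Since $I$ is flasque, the connecting map $\partial:H^1(X,Q)\to H^2(X,N)$ is an isomorphism.

### Part (a)

For each $x\in X$, choose a lift $e_x$ over some neighborhood of $x$.

**Definition.** A *frame* of a lift $u$ over $V$ is a family $t=(t_x)_{x\in V}$, where $t_x$ is the germ at $x$ of an arrow of lifts $e_x\to u$. No relation between different points is required.

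Every lift has a frame, since any two lifts are locally isomorphic. The group $I(V)$ acts simply transitively on the frames of $u$. An arrow $g:u\to u'$ carries a frame $t$ to the frame $gt=(g_xt_x)$. This commutes with the action of $I(V)$, because $N$ is central.

Let $S(V)$ be the set of isomorphism classes $[u,t]$ of framed lifts over $V$. Then
$$S(X)\neq\emptyset\iff j\text{ has a lift over }X. \tag{1}$$

**$S$ is a sheaf.** There is at most one isomorphism $(u,t)\to(u',t')$, since its germ at $x$ must be $t'_xt_x^{-1}$. So local isomorphisms between two framed lifts agree on overlaps and glue. Thus $S$ is separated.

Next, take framed lifts on the members of a covering that are isomorphic on overlaps. By uniqueness, these isomorphisms satisfy the cocycle condition. So the lifts glue, and their frames combine to a frame of the glued lift.

**$S$ is a $Q$-torsor.** Let $I$ act by $a[u,t]=[u,at]$. The sheaf $S$ is locally nonempty. The action is locally transitive, since lifts are locally isomorphic and $I$ is transitive on frames. A section $a$ fixes $[u,t]$ exactly when $at=nt$ for some automorphism $n$ of $u$, that is, when $a$ is a section of $N$. Hence $S$ is a torsor under $I/N$.

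Put
$$\operatorname{ob}(j)=\partial[S]\in H^2(X,N).$$
By (T) and (1), this class is trivial exactly when $j$ has a lift over $X$. Given another family $(e'_x)$, choose for each $x$ the germ of an arrow $e'_x\to e_x$. Precomposition with these germs identifies the two torsors, so the class is canonical. ∎

### Part (b)

We first recall the classical injection $\check H^2(X,N)\hookrightarrow H^1(X,Q)$. Let $P\subset Q$ be the presheaf $V\mapsto I(V)/N(V)$. The sequence $1\to N\to I\to P\to1$ is exact on every open set, so it has a long exact sequence in Čech cohomology. By (F), the connecting map
$$\delta:\check H^1(X,P)\to\check H^2(X,N)$$
is bijective. The map $\check H^1(X,P)\to\check H^1(X,Q)$ is injective, because every $0$-cochain of $Q$ takes values in $P$ after refinement. Composing it with $\delta^{-1}$ gives an injective homomorphism
$$\iota:\check H^2(X,N)\hookrightarrow H^1(X,Q).$$

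Now take a Čech datum $(u_k,g_{kl})$. Choose a frame $t_k$ of each $u_k$, and define $a_{kl}\in I(U_{kl})$ by
$$g_{kl}\,t_k=a_{kl}\,t_l. \tag{2}$$
Write $\bar a$ for the image of $a$ in $P$. Applying $c_{klm}=g_{km}^{-1}g_{lm}g_{kl}$ to $t_k$ gives
$$c_{klm}=a_{lm}\,a_{km}^{-1}\,a_{kl}.$$
So $c$ is the Čech coboundary of $a$. Therefore $c$ and $\bar a$ are cocycles, and $[c]=\delta[\bar a]$.

Equation (2) also says that $[u_k,t_k]=a_{kl}[u_l,t_l]$ in $S$. So $\bar a$ is a cocycle for the torsor $S$, and
$$\iota[c]=[S].$$
The right side does not involve the Čech datum, and $\iota$ is injective. Hence $[c]$ is independent of the datum. By (T) and (1), it is trivial exactly when $j$ has a lift over $X$. ∎

## 5. Proof of Theorem 3

**The quotient gerbes.** Keep the objects of $\mathcal G$, and replace each $\operatorname{Isom}(i,i')$ by its quotient sheaf modulo $N_p(i)$. Composition descends because the filtration is stable under conjugation. Let $\mathcal G_p=\mathcal G/N_p$ be the stackification, and let $i_p$ denote the image of $i$. By (S),
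$$\operatorname{Isom}(i_p,i'_p)=\operatorname{Isom}(i,i')/N_p(i),$$
and every object of $\mathcal G_p$ is locally isomorphic to some $i_p$. So $\mathcal G_p$ is a gerbe.

Also by (S), reduction modulo $N_p$ gives a morphism $F:\mathcal G_{p+1}\to\mathcal G_p$, with natural isomorphisms $F(i_{p+1})\cong i_p$. It is a central extension with kernel $A_p$. Indeed, this is a local assertion, and for objects of the form $i_{p+1}$ it follows from the displayed formula.

In $\mathcal G_0$ there is exactly one arrow between any two objects over the same open set. Its local objects therefore glue, so $\mathcal G_0(V)\neq\emptyset$ for every $V$.

A *compatible system* over $V$ is a sequence $y$ of objects $y_p\in\mathcal G_p(V)$ together with arrows $\varphi_p:Fy_{p+1}\to y_p$. An arrow $y\to y'$ is a sequence of arrows $f_p:y_p\to y'_p$ with $\varphi'_pF(f_{p+1})=f_p\varphi_p$. Each $i\in\mathcal G(V)$ gives a compatible system $\hat\imath=(i_p)$.

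**Step 1. Over every open set, the functor $i\mapsto\hat\imath$ is fully faithful.**

Sections commute with inverse limits, so the claim is that
$$\operatorname{Isom}(i,i')\longrightarrow\varprojlim_p\operatorname{Isom}(i,i')/N_p(i)$$
is an isomorphism of sheaves. This can be checked locally. Locally $i\cong i'$, and then it is the definition of completeness.

**Step 2. If $H^1(V,A_p)=1$ for all $p$, then any two compatible systems $y,y'$ over $V$ are isomorphic.**

Start with the unique arrow $f_0:y_0\to y'_0$. Given $f_p$, Theorem 1 lifts the arrow
$$(\varphi'_p)^{-1}f_p\varphi_p:Fy_{p+1}\to Fy'_{p+1}$$
to an arrow $f_{p+1}:y_{p+1}\to y'_{p+1}$.

Steps 1 and 2, with $V=U$, prove (a).

**Step 3. Under $(*)$, every compatible system $y$ over $U$ is isomorphic to some $\hat\imath$.**

Take a covering $(V_k)$ as in $(*)$ and objects $v_k\in\mathcal G(V_k)$. Step 2 gives isomorphisms $\theta_k:\hat v_k\to y$ over $V_k$. By Step 1, the arrows $\theta_l^{-1}\theta_k$ come from unique arrows $v_k\to v_l$ over $V_k\cap V_l$. These satisfy the cocycle condition because the $\theta_l^{-1}\theta_k$ do. So the $v_k$ glue to an object $i\in\mathcal G(U)$. The $\theta_k$ then glue, for each $p$, to an isomorphism $\hat\imath\to y$.

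Steps 1 and 3 prove (c).

**Step 4. If $H^2(U,A_p)=1$ for all $p$, then a compatible system over $U$ exists.**

Take any $y_0\in\mathcal G_0(U)$. Given $y_p$, Theorem 2(a) supplies a lift $(y_{p+1},\varphi_p)$.

Steps 3 and 4 prove (b). ∎

Step 4 uses only the vanishing of the classes it meets. Conversely, if $i\in\mathcal G(U)$, then every $\operatorname{ob}(i_p)$ is trivial. This proves a refinement of the kind anticipated in [Y, §7].

**Corollary.** *Under $(*)$, the groupoid $\mathcal G(U)$ is nonempty if and only if successive lifts $y_0,y_1,\dots$ can be chosen with $\operatorname{ob}(y_p)=1$ in $H^2(U,A_p)$ at every stage.*

## 6. The hypothesis $(*)$

Condition $(*)$ involves no intersections, which makes it easy to check. For example, [Y, §7] meets the graded pieces $A_p=\mathcal O_X/\mathbb C$ on a complex manifold, and leaves open whether this sheaf has enough acyclic coverings. Condition $(*)$ holds for small polydiscs $V$, since $H^1(V,\mathcal O_X)=H^2(V,\mathbb C)=0$.

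**Proposition.** *Theorem 3(b) is false without $(*)$, even for a gerbe with abelian automorphism sheaves on a torus.*

*Proof.* Let $U=X=\mathbb R^2/\mathbb Z^2$, and choose a nontrivial principal circle bundle on $X$. Let $\mathcal G$ be the gerbe of its local lifts to principal $\mathbb R$-bundles along $\mathbb R\to\mathbb R/\mathbb Z$. Its automorphism sheaves are the constant sheaf $\mathbb Z_X$. It has no global object, since every principal $\mathbb R$-bundle on $X$ is trivial.

Put $K_0=\emptyset$. For $p\geq1$, let $K_p\subset X$ be the grid of points with at least one coordinate in $2^{-p}\mathbb Z$. Let $N_p\subset\mathbb Z_X$ be the subsheaf of functions vanishing on $K_p$. This defines a central filtration of $\mathcal G$. The sections of $\mathbb Z_X/N_p$ over $V$ are the locally constant functions $V\cap K_p\to\mathbb Z$.

If $V$ is a small open square with sides parallel to the axes, then $V\cap K_p$ is nonempty and connected for all large $p$. Hence
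$$\varprojlim_p\Gamma(V,\mathbb Z_X/N_p)=\mathbb Z=\Gamma(V,\mathbb Z_X).$$
Such squares form a basis of the topology, so $\mathcal G$ is complete.

Finally, $A_p=N_p/N_{p+1}$ is supported on the closed subset $K_{p+1}$, which is a finite graph. Every abelian sheaf on a compact metric space of covering dimension one has zero $H^2$ [Go, II.5]. So $H^2(X,A_p)=0$ for all $p$, although $\mathcal G(X)=\emptyset$. ∎
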